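\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\wS{\widetilde{S}}
\newcommand\wF{\widetilde{F}}
\newcommand\wb{\widetilde{b}}
\newcommand\m{\mathsf{m}}
\newcommand\wm{\widetilde{\m}}
\newcommand\dd{\mathrm{d}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\ep{\varepsilon}
\newcommand\sm{\setminus}
\newcommand\supp{\operatorname{supp}}
\newcommand\bpol{\operatorname{\mathsf{b-pol}}}

\title[Resolutions of arbitrary polarizations]{Arbitrary polarizations of stable ideals, Eliahou-Kervaire type resolutions and regular CW complexes}
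\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okazaki and Yanagawa gave a cellular minimal free resolution of Eliahou-Kervaire type for one particular polarization of a Borel fixed ideal. We construct such a resolution for every polarization of every stable ideal, and prove that it is always supported by a CW complex. For their polarization it is their resolution. The CW complex cannot always be made regular: some polarization of $(x_1,\dots,x_{30})^{13}$ has no minimal resolution supported by a regular CW complex, over any field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and put $S:=\kk[x_1,\dots,x_n]$. For a monomial $u\ne1$, let $\nu(u)$ be the largest index of a variable dividing $u$. A monomial ideal $I$, with minimal generating set $G(I)$, is {\it stable} if $x_iu/x_{\nu(u)}\in I$ for all monomials $u\in I$ and all $i<\nu(u)$. Borel fixed (that is, strongly stable) ideals are stable. Eliahou and Kervaire \cite{EK} found the minimal free resolution of a stable ideal. Its basis is indexed by the {\it admissible pairs} $(F,\m)$, where $\m\in G(I)$ and $F\subset\{1,\dots,\nu(\m)-1\}$.

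Let $V=V_1\sqcup\dots\sqcup V_n$ be a finite set of variables with all $V_i$ nonempty, and put $\wS:=\kk[V]$. The elements of $V_i$ are said to have {\it color} $i$. Let $\pi:\wS\to S$ send them to $x_i$, and let $\Theta$ be a basis of the space of linear forms in $\ker\pi$. A monomial ideal $J\subset\wS$ is a {\it separation} of $I$ if $\pi(J)=I$ and $\Theta$ is an $\wS/J$-regular sequence. A squarefree separation is a {\it polarization}. For a separation, $\pi$ maps $G(J)$ bijectively to $G(I)$, and we write $\wm$ for the generator lying over $\m$.

The standard polarization inherits the Eliahou-Kervaire resolution. A Borel fixed ideal has a second polarization $\bpol(I)$, obtained by replacing each generator $x_{\alpha_1}\cdots x_{\alpha_e}$, with $\alpha_1\le\dots\le\alpha_e$, by $x_{\alpha_1,1}\cdots x_{\alpha_e,e}$ (\cite{NR,Y}). Extending work of Nagel and Reiner \cite{NR}, Okazaki and Yanagawa \cite{OY} described a minimal resolution of $\bpol(I)$ indexed by the admissible pairs, and proved that it is cellular. In \cite{OY2} they showed that the supporting complex can be taken regular, as Mermin \cite{Mer} and Clark \cite{Cl} had done for $I$ itself. Regular cellular resolutions are also known for ideals with a regular decomposition function (\cite{DM,Go}; see \cite{HT}).

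It has since become clear that these are only two of very many polarizations. Those of the powers of the maximal ideal were studied by Lohne \cite{Lo} and characterized by Almousa, Fl\o ystad and Lohne \cite{AFL}; see also \cite{AV,HLS}. Fl\o ystad, Gabrielsen and Mafi \cite{FGM} found cellular resolutions for the {\it Alexander duals} of the polarizations of Artinian ideals. We treat the polarizations themselves, with no restriction on the polarization.

\begin{thm}\label{intro1}
Let $J$ be any polarization of a stable ideal $I$.
\begin{itemize}
\item[(1)] $J$ has a $\ZZ^V$-graded minimal free resolution $P_\bullet$ with one basis element, of degree $\wm\prod_{i\in F}y_i(\m)$, for each admissible pair $(F,\m)$. The variables $y_i(\m)$ are read off from $G(J)$, and the differential is given by the finite formula \eqref{diff}, which is defined over $\ZZ$. For $J=\bpol(I)$, this is the resolution of \cite{OY}.
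\item[(2)] $P_\bullet$ is supported by a CW complex.
\item[(3)] If $I$ is generated in one degree and the degrees in {\rm(1)} are pairwise distinct, then $P_\bullet$ is supported by a regular CW complex.
\end{itemize}
\end{thm}

In view of \cite{Cl,Mer,OY2}, one would like to have regularity for all polarizations of Borel fixed ideals. This is false.

\begin{thm}\label{intro2}
There is a polarization of $(x_1,\dots,x_{30})^{13}$ whose minimal free resolution is not supported by a regular CW complex, for any field $\kk$ and any choice of multigraded basis.
\end{thm}

Reiner and Welker \cite{RW} gave an earlier example of a linear strand which cannot be written with the coefficients $0,\pm1$. The point of Theorem~\ref{intro2} is that regularity is lost merely by separating the variables of an ideal which has a polytopal minimal resolution.

The complex $P_\bullet$ is defined in \S2 and shown to be a resolution in \S3. Formula \eqref{diff} is longer than the one in \cite{OY}. It comes from homological perturbation, and formulas of this shape exist for all monomial ideals (see Eagon, Miller and Ordog \cite{EMO}). What is specific to our situation is the basis, together with an integral contraction onto it. In \S4 we compare $P_\bullet$ with \cite{OY}.

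In \S5 we prove cellularity. The argument also shows that every polarization of an ideal with linear quotients has a cellular minimal resolution, which extends the theorem of Batzies and Welker \cite{BW} for the ideal itself. Regularity is the subject of \S6.

\section{The Eliahou-Kervaire type resolution of a separation}

Unless we say otherwise, $I$ is a nonzero proper stable ideal and $J$ is a separation of $I$, not necessarily squarefree. We order $V$ so that $V_1<\dots<V_n$. For a monomial $u\in\wS$, its factor in $\kk[V_i]$ is denoted by $u_i$. The product of a set $F$ of variables is denoted by $x_F$, and in $S$ we identify $x_i$ with $i$.

For $T\subset\{1,\dots,n\}$, let $J_T$ be the ideal obtained from $J$ by replacing the variables of color $j$ by $x_j$ for all $j\notin T$. Thus $J_\emptyset=I$ and $J_{\{1,\dots,n\}}=J$. Every basis of the span of $\Theta$ is an $\wS/J$-regular sequence. Hence, for $i\in T$, the differences of the variables of color $i$ give a regular sequence of length $\#V_i-1$ modulo $J_T$.

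\begin{lem}\label{mu}
Let $i\in T$, and let $u$ be a monomial of the ring of $J_T$ which involves no variable of color $i$. Then $Q:=\{f\in\kk[V_i]\mid uf\in J_T\}$ is generated by one element $\mu(u)$, which is a monomial or $0$. With $\deg0=\infty$, we have $ux_i^t\in J_{T\sm\{i\}}$ if and only if $\deg\mu(u)\le t$. If $u$ divides $u'$, then $\mu(u')$ divides $\mu(u)$.
\end{lem}

\begin{proof}
As a $\kk[V_i]$-module, $\kk[V_i]/Q$ is a direct summand of the quotient ring by $J_T$. If it is nonzero, its depth is at least $\#V_i-1$, so the monomial ideal $Q$ is free. Hence $Q$ is principal. The rest is immediate.
\end{proof}

Let $\m=\prod x_j^{a_j}\in G(I)$, $\nu=\nu(\m)$ and $i<\nu$. Apply the lemma with $T=\{i\}$ and $u=\m/x_i^{a_i}$. Since $\m$ is a minimal generator, $\mu(u)=\wm_i$. Since $\m/x_\nu\notin I$ and $x_i\m/x_\nu\in I$, the multiple $\mu(u/x_\nu)$ of $\wm_i$ has degree $a_i+1$.

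\begin{dfn}\label{y}
The variable $y_i(\m)\in V_i$ is defined by $\mu(u/x_\nu)=\wm_i\cdot y_i(\m)$. Equivalently, $y_i(\m)=\wm'_i/\wm_i$ for any $\m'\in G(I)$ dividing $x_i\m/x_\nu$. For an admissible pair $(F,\m)$, put $\wF:=\{y_i(\m)\mid i\in F\}$, and let $e(F,\wm)$ be a symbol of degree $\wm\, x_{\wF}$. Set
$$P_q:=\bigoplus_{\#F=q}\wS\,e(F,\wm).$$
\end{dfn}

\begin{exmp}\label{ex}
Take for $\m'$ the initial segment of $x_i\m$ which belongs to $G(I)$, the variables being listed in increasing order (\cite[Lemma 1.1]{EK}). We find $y_i(\m)=x_{i,\,a_i+1}$ for the standard polarization, and $y_i(\m)=x_{i,\,a_1+\dots+a_i+1}$ for $\bpol(I)$.
\end{exmp}

To define the differential we need some operators. For a monomial ideal $L$ and a monomial $b$, let
$$K^b(L):=\{F\subset\supp b\mid b/x_F\in L\}$$
be the Koszul simplicial complex; it has no faces at all if $b\notin L$. For a simplicial complex $K$, let $(\cC(K),\dd)$ be its augmented chain complex over $\ZZ$. We write the basis as exterior products $\xi_F$, placed in degree $\#F$, and denote the homology by $H(K)$.

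\medskip
\noindent{\it The operators for $I$.} Let $b\in I$ and $\nu=\nu(b)$. Call $F\in K^b(I)$ {\it special} if $b=\m x_F$ for an admissible pair $(F,\m)$. Define $h_0$ and $\ep_0$ on $\cC(K^b(I))$ by
\begin{align*}
h_0\xi_F&=0,&\ep_0\xi_F&=\xi_F-\xi_\nu\wedge\dd\xi_F&&\text{if $F$ is special},\\
h_0\xi_F&=\xi_\nu\wedge\xi_F,&\ep_0\xi_F&=0&&\text{otherwise.}
\end{align*}

\noindent{\it Separating one color.} Let $i\in T$. Let $c$ be a monomial of the ring of $J_T$ not involving color $i$, and let $\beta\in\kk[V_i]$ be a monomial of degree $t$. For $F\subset\supp c$, put $\mu_F:=\mu(c/x_F)$. Note that $\mu_{F'}$ divides $\mu_F$ if $F'\subset F$. By Lemma~\ref{mu},
\begin{align*}
K_\beta&:=K^{c\beta}(J_T)=\{F\cup E\mid \mu_F\text{ divides }\beta,\ E\subset\supp(\beta/\mu_F)\},\\
K'&:=K^{cx_i^t}(J_{T\sm\{i\}})=\{F\mid\deg\mu_F\le t\}\cup\{F\cup\{x_i\}\mid\deg\mu_F<t\}.
\end{align*}
We use the following maps.
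\begin{itemize}
\item $\pi_\beta:\cC(K_\beta)\to\cC(K')$ is induced by the simplicial map $V_i\to\{x_i\}$.
\item $\kappa_\beta:\cC(K')\to\cC(K_\beta)$ fixes the faces $F\subset\supp c$ with $\mu_F=\beta$, and kills all other faces.
\item Let $B_\beta\subset\cC(K_\beta)$ be the subcomplex spanned by the faces $F\cup E$ with $\mu_F\ne\beta$. For such a face, let $y(F)$ be the least variable dividing $\beta/\mu_F$, and put $s_0\xi_{F\cup E}:=\xi_{y(F)}\wedge\xi_{F\cup E}$. The operator $\varphi:=1-\dd s_0-s_0\dd$ on $B_\beta$ strictly decreases $\#F$, because the terms of $\dd$ which remove an element of $E$ contribute the identity to $\dd s_0+s_0\dd$. Put
$$s_\beta:=s_0\sum_{k\ge0}\varphi^k\ \text{ on }B_\beta,$$
and $s_\beta:=0$ on the remaining faces. (This is Forman's flow \cite{F}.)
\item $\sigma_\beta:=(1-s_\beta\dd)\kappa_\beta$.
\end{itemize}

\noindent{\it Separating all colors.} Let $\wb\in J$ be a monomial. For $1\le i\le n$, let $\pi_i,s_i,\sigma_i$ be the above maps for the color $i$, the set $T=\{1,\dots,i\}$, and the image $c\beta$ of $\wb$ in $J_T$. Starting from the operators $h_0,\ep_0$ for $\pi(\wb)$, put
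$$h_i:=s_i+\sigma_ih_{i-1}\pi_i,\qquad \sigma:=\sigma_n\cdots\sigma_1,\qquad\pi:=\pi_1\cdots\pi_n,\qquad\ep:=\sigma\ep_0\pi .$$
If $\wb=\deg e(F,\wm)$, we call $\wF$ a {\it critical} face of $K^{\wb}(J)$. It is a facet, and it determines $(F,\m)$. Let $p$ send $\xi_{\wF}$ to $e(F,\wm)$ and send the noncritical faces to $0$. Finally, put
$$\iota\,e(F,\wm):=\ep\,\xi_{\wF},\qquad h:=h_n(1+\ep-\iota p).$$

Let $A:=\bigoplus_{\wb}\cC(K^{\wb}(J))$, and extend $\dd,h,p,\iota$ linearly over $\wS$. Define $\delta$ on $\wS\otimes A$ as follows. It sends a face $\{z_1<\dots<z_q\}$ of $K^{\wb}(J)$ to
$$\sum_{r=1}^q(-1)^{r-1}z_r\otimes\xi_{\{z_1,\dots,z_q\}\sm\{z_r\}},$$
where the $r$th face is regarded as a face of $K^{\wb/z_r}(J)$.

\begin{thm}\label{main}
With the differential
\begin{equation}\label{diff}
\partial:=-\sum_{k\ge0}p\,\delta\,(h\delta)^k\,\iota
\end{equation}
and the augmentation $e(\emptyset,\wm)\mapsto\wm$, the complex $P_\bullet$ is a $\ZZ^V$-graded minimal free resolution of $J$. It is also a resolution with $\ZZ$ in place of $\kk$. For $F=\{i_1<\dots<i_q\}$,
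\begin{equation}\label{shape}
\partial e(F,\wm)=\sum_{r=1}^q(-1)^ry_{i_r}(\m)\,e(F\sm\{i_r\},\wm)+\big(\text{terms $e(F',\wm')$ with $\m'\ne\m$}\big).
\end{equation}
If $q=1$, the last bracket is a monomial times a single $e(\emptyset,\wm')$.
\end{thm}

The sum \eqref{diff} is finite, since $\delta$ lowers the degree of the factor in $A$.

\section{The proof of Theorem~\ref{main}}

\begin{lem}\label{stable}
For a monomial $b\in I$, the maps $h_0,\ep_0$ are well defined, and $\dd h_0+h_0\dd=1-\ep_0$. We have $\dd\ep_0=\ep_0\dd=0$, and the cycles $\ep_0\xi_F$ with $F$ special give a basis of $H(K^b(I))$.
\end{lem}

\begin{proof}
Let $\nu=\nu(b)$, and let $F$ be a face with $\nu\notin F$. If $b/x_F$ is not a minimal generator, then $b/(x_Fx_\nu)\in I$ by \cite[Lemma 1.1]{EK}, so $F\cup\{\nu\}$ is a face. If it is a minimal generator, then $F$ is a special facet, and each $(F\sm\{i\})\cup\{\nu\}$ with $i\in F$ is a face by stability. Thus the nonspecial faces form a cone with apex $\nu$ (unless $b\in G(I)$, when there are none). All assertions follow from $\dd(\xi_\nu\wedge\omega)=\omega-\xi_\nu\wedge\dd\omega$.
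\end{proof}

The next lemma does not use the stability of $I$.

\begin{lem}\label{step}
Fix $T,i,c,t$ as in \S2, and let $\beta$ run over the monomials of degree $t$ in $\kk[V_i]$.
\begin{itemize}
\item[(i)] $\sigma_\beta$ is a chain map, and $\sigma_\beta\pi_\beta=1-\dd s_\beta-s_\beta\dd$.
\item[(ii)] The maps $\pi_\beta$ induce an isomorphism $\bigoplus_\beta H(K_\beta)\to H(K')$, and the maps $\sigma_\beta$ induce its inverse.
\item[(iii)] If $c\beta\in J_T$ and $w$ is a vertex of $K'$, then $\sigma_\beta\xi_w+s_\beta\xi_\emptyset=\xi_{w'}$ for a vertex $w'$ of $K_\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On $B_\beta$ we have $\dd s_\beta+s_\beta\dd=(1-\varphi)\sum\varphi^k=1$. So the chain map $\tau:=1-\dd s_\beta-s_\beta\dd$ kills $B_\beta$, and $\sigma_\beta=\tau\kappa_\beta$. A face of $K'$ killed by $\kappa_\beta$ has no subface $F$ with $\mu_F=\beta$. Hence $\dd\kappa_\beta-\kappa_\beta\dd$ takes values in $B_\beta$. So does $\kappa_\beta\pi_\beta-1$, and (i) follows.

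(ii) If $\beta'\ne\beta$, then $\kappa_\beta\pi_{\beta'}=0$, so $\sigma_\beta\pi_{\beta'}=0$. Let $\omega\in\cC(K')$ be a cycle. Since $\sigma_\beta\omega-\kappa_\beta\omega\in B_\beta$, the cycle $\omega-\sum_\beta\pi_\beta\sigma_\beta\omega$ is supported on the faces $F$ and $F\cup\{x_i\}$ with $\deg\mu_F<t$. These form a cone, if there are any, so this cycle is a boundary. Together with (i), this proves (ii).

(iii) If $\mu_\emptyset=\beta$, then $K_\beta=K'$, $s_\beta=0$ and $\sigma_\beta=1$. Otherwise $s_\beta\xi_\emptyset=\xi_{y(\emptyset)}$, and $\sigma_\beta\xi_w$ is either $0$ or $\xi_w-\xi_{y(\emptyset)}$.
\end{proof}

Applying the lemma once for each color, we see that $\pi$ induces an isomorphism
\begin{equation}\label{sum}
\bigoplus_{\pi(\wb)=b}H(K^{\wb}(J))\cong H(K^b(I)),
\end{equation}
and that the map $\sigma$ attached to $\wb$ induces the projection to the summand of $\wb$. By induction on $i$, Lemmas~\ref{stable} and \ref{step}~(i) also give
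\begin{equation}\label{hn}
\dd h_n+h_n\dd=1-\ep .
\end{equation}

The following proposition is the heart of the proof.

\begin{prop}\label{key}
On $\cC(K^{\wb}(J))$ we have
$$p\dd=0,\qquad\dd\iota=0,\qquad p\iota=1,\qquad\dd h+h\dd=1-\iota p.$$
\end{prop}

\begin{proof}
The first two identities hold because critical faces are facets and $\dd\ep_0=0$. Put $b=\pi(\wb)$.

We claim that $\ep\xi_G$ is a boundary for every noncritical face $G$. We may assume that $\ep_0\pi\xi_G\ne0$. Then $\pi$ maps $G$ bijectively to a special face $F$, say $b=\m x_F$. The monomial $\wb/x_G\in J$ lies over $\m$, so it equals $\wm$. Since $G\ne\wF$, there is some $i\in F$ with $\wb_i\ne\wm_iy_i(\m)$.

Now separate only the color $i$; that is, use Lemma~\ref{step} with $T=\{i\}$ and $K'=K^b(I)$. The only face of the cycle $z:=\ep_0\xi_F$ which does not contain $i$ is $F':=(F\sm\{i\})\cup\{\nu(\m)\}$. By Definition~\ref{y}, $\mu_{F'}$ equals $\beta_0:=\wm_iy_i(\m)$. Hence $\sigma_\beta z=0$ for all $\beta\ne\beta_0$, and the class of $z$ comes from $H(K_{\beta_0})$. Separating the remaining colors, we see that in \eqref{sum} this class lies in the sum of the summands whose degree has the factor $\beta_0$ in color $i$. The summand of $\wb$ is not among them. So $\ep\xi_G=\sigma z$ is a boundary, as claimed.

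By \eqref{hn} and the claim, every cycle $\omega$ is homologous to $\ep\omega$, and hence to $\iota p\omega$. Therefore the classes of the cycles $\iota\,e(F,\wm)$ with $\m x_F=b$ generate the left side of \eqref{sum}. By Lemma~\ref{stable}, this group is free, and its rank is the number of these classes. So they form a basis, and $p\omega$ is the coordinate vector of the class of $\omega$. In particular $p\iota=1$.

Finally, put $\ep':=\ep-\iota p$. It vanishes on critical faces and agrees with $\ep$ on the others, so its values are boundaries. Thus $\dd\ep'=\ep\ep'=0$, and also $\ep'\dd=0$. By \eqref{hn},
$$\dd h+h\dd=1-\ep+\dd h_n\ep'=1-\ep+(1-\ep-h_n\dd)\ep'=1-\iota p.\qedhere$$
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
Everything below is valid over $\ZZ$ as well as over $\kk$. The complex $(\wS\otimes A,\,D:=\dd-\delta)$ is, up to sign, the Koszul complex on $\wS\otimes J$ of the regular sequence $y\otimes1-1\otimes y$, $y\in V$. So it is a free resolution of $J$. We have $\delta^2=0$ and $\dd\delta=-\delta\dd$.

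Put $\psi:=\sum_{k\ge0}p(\delta h)^k$, so that $\psi=p+\psi\delta h$ and $\partial=-\psi\delta\iota$. By Proposition~\ref{key},
$$\psi\dd=\psi\delta(1-\iota p-\dd h)=\psi\delta+\partial p+\psi\dd\delta h .$$
Hence $\psi D=\partial p+\psi D\delta h$, while $\partial\psi=\partial p+\partial\psi\delta h$. The difference $\psi D-\partial\psi$ is thus unchanged by composition with the locally nilpotent map $\delta h$. It follows that $\psi D=\partial\psi$.

Filter both sides by the degree of the coefficients in $\wS$. This filtration is finite in each multidegree. The associated graded map of $\psi$ is $p:(\wS\otimes A,\dd)\to(P_\bullet,0)$, which is a surjective quasi-isomorphism. Therefore $\psi$ is surjective, $\partial^2=0$, and $\psi$ is a quasi-isomorphism. It sends the empty face of $K^{\wm}(J)$ to $e(\emptyset,\wm)$, so the augmentation is as stated. Every term of \eqref{diff} involves $\delta$, so the resolution is minimal.

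For degree reasons, a basis element $e(F',\wm)$ can occur in $\partial e(F,\wm)$ only if $F'\subset F$, and then only through the term $k=0$. The coefficient of $\xi_{\wF}$ in $\iota\,e(F,\wm)$ is $1$, since $p\iota=1$. This gives \eqref{shape}.

It remains to consider $q=1$. By Lemma~\ref{step}~(iii), $\sigma$ sends a difference of two vertices to a difference of two vertices. Hence $\iota\,e(\{i\},\wm)=\xi_{y_i(\m)}-\xi_y$ for some vertex $y$. Next let $u\in J\sm G(J)$ be a monomial. The same lemma shows inductively that each $h_i$ sends the empty face to a single vertex, and hence so does $h$ on $\cC(K^u(J))$. By $\psi=p+\psi\delta h$ and induction on $\deg u$, the map $\psi$ sends the empty face of $K^u(J)$ to a monomial times a single $e(\emptyset,\wm')$. The last assertion follows.
\end{proof}

\section{Applications and Remarks}

\begin{cor}
The Betti number $\beta_{q,\wb}(J)$ is the number of admissible pairs $(F,\m)$ with $\#F=q$ and $\wb=\wm\prod_{i\in F}y_i(\m)$. If $\Theta'$ is any $\wS/J$-regular sequence of linear forms, then $P_\bullet\otimes\wS/(\Theta')$ is a minimal free resolution of the image of $J$ in $\wS/(\Theta')$.
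\end{cor}

In particular, each polarization of $I$ yields a description of the minimal free resolution of $I$.

\begin{prop}\label{bpol}
If $I$ is Borel fixed and $J=\bpol(I)$, then $P_\bullet$ is the resolution of $J$ constructed in \cite[\S2]{OY}, with the same basis and the same differential.
\end{prop}

\begin{proof}
By Example~\ref{ex}, the bases correspond and have the same degrees. Call $j$ the column of $x_{i,j}$. The monomial $\deg e(F,\wm)$ is a product of $\#F+\deg\m$ distinct variables. They occupy exactly the columns $1,\dots,\deg\m$, and $\wm$ consists of the variable of largest color in each column.

Suppose that $\deg e(F',\wm')$ divides $\deg e(F,\wm)$ and $\#F'=\#F$. The latter monomial has at most $\#F+\deg\m'$ variables in the first $\deg\m'$ columns, so these are exactly the variables of the former. Hence $\m'$ divides $\m$, and $(F',\m')=(F,\m)$.

It follows that a graded isomorphism between the two minimal resolutions, lifting the identity of $J$, multiplies each basis element by a scalar. Both differentials have the form \eqref{shape}. So the scalars are all $1$, by induction on $\#F$.
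\end{proof}

\begin{rem}\label{linear}
Suppose that $I$ is generated in one degree $d$. Then only the term $k=0$ of \eqref{diff} survives. If $\deg\wb=d+q$, the faces of $K^{\wb}(J)$ have at most $q$ elements. So $\iota$ identifies the span of the basis elements of degree $\wb$ with the space of cycles of $K^{\wb}(J)$ on faces with $q$ elements, and $\partial$ with $-\delta$. If $\wb$ is squarefree and $y$ is a vertex of $K^{\wb}(J)$, then $K^{\wb/y}(J)$ is the link of $y$. Up to sign, the coefficient of $y$ in $\partial$ is then the restriction of cycles to this link, as in \cite{RW}.
\end{rem}

\begin{rem}
The rule in Definition~\ref{y} is an algebraic relative of the notion of the source of an incomplete cube, which Chalopin, Chepoi, Moran and Warmuth \cite{CCMW} use in the study of maximum classes.
\end{rem}

\section{The supporting CW complex}

We follow the conventions of \cite{BW,OY2}. Let $X$ be a CW complex whose cells are labeled by monomials. Assume that for every monomial $\wb$ the cells with labels dividing $\wb$ form a subcomplex $X_{\le\wb}$. Then $X$ {\it supports} the homogenization of its cellular chain complex. We write $X_{<\wb}$ for the subcomplex of cells whose labels properly divide $\wb$.

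Recall that $I$ has {\it linear quotients} if $G(I)$ can be ordered so that each $(\m_1,\dots,\m_{j-1}):\m_j$ is generated by variables. Stable ideals have this property (\cite{HT}).

\begin{lem}\label{free}
Let $J$ be a separation of a monomial ideal $I$ with linear quotients. Then $H(K^{\wb}(J))$ is torsion free, and every component of $K^{\wb}(J)$ has a free fundamental group.
\end{lem}

\begin{proof}
First consider $K^b(I)$ for $b\in I\sm G(I)$. Assign to a face $F$ the first $\m_j$ dividing $b/x_F$. The faces assigned to $\m_j$, if there are any, form a Boolean interval with top $\supp(b/\m_j)$. An interval with one element is a facet of $K^b(I)$. After these facets are deleted, the other intervals can be collapsed away in reverse order, leaving a simplex. So $K^b(I)$ is homotopy equivalent to a wedge of spheres. The assertion on homology now follows from Lemma~\ref{step}~(ii).

For fundamental groups it suffices to consider one step $K_\beta\to K'$, since subgroups of free groups are free. Let $K''\subset K'$ be the image of $K_\beta$. The preimage of a closed simplex $F$ of $K''$ is $F$ itself, and that of $F\cup\{x_i\}$ is a cone with apex $y(F)$. By Quillen's fiber lemma (\cite[\S10]{B95}), $K_\beta\to K''$ is a homotopy equivalence.

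If $\mu_\emptyset=\beta$, then $K''=K'$. Otherwise, let $L$ be the subcomplex of $K'$ obtained by deleting the faces $F$ with $\mu_F=\beta$. Then $K'=K''\cup L$, and $K''\cap L$ is a cone with apex $x_i$. This contractible subcomplex is a retract of $L$, so $K''$ is a retract of $K'$. Hence $K_\beta\to K'$ is injective on fundamental groups at every base point.
\end{proof}

\begin{thm}\label{CW}
Let $J$ be a separation of $I$.
\begin{itemize}
\item[(1)] If $I$ is stable, then $P_\bullet$, with its given basis, is supported by a CW complex.
\item[(2)] If $I$ has linear quotients, then $J$ has a minimal free resolution supported by a CW complex.
\end{itemize}
In both cases the CW complex can be chosen independently of $\kk$, with $X_{\le\wb}$ contractible for every monomial $\wb\in J$.
\end{thm}

\begin{proof}
We construct the cells with label $\wb\in J$ by induction on $\deg\wb$. If $\wb\in G(J)$, we add one vertex. Otherwise $X_{<\wb}$ is covered by the subcomplexes $X_{\le\wb/y}$, $y\in\supp\wb$. The intersection of those with $y\in F$ is $X_{\le\wb/x_F}$. It is contractible if $F\in K^{\wb}(J)$, and empty otherwise. By the nerve theorem (\cite[\S10]{B95}), $X_{<\wb}\simeq K^{\wb}(J)$, so Lemma~\ref{free} applies to $X_{<\wb}$.

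We next select cellular cycles of $X_{<\wb}$ whose classes form a basis of its reduced integral homology, the $0$-cycles among them being differences of two vertices. In case (2), any such choice will do. In case (1), take the boundaries of the basis elements of $P_\bullet$ of degree $\wb$, with all variables set to $1$. They form such a basis because the augmented strand of $P_\bullet$ in degree $\wb$ is exact over $\ZZ$ and $P_\bullet$ is minimal. The condition on $0$-cycles is the last assertion of Theorem~\ref{main}.

It remains to attach cells with exactly these boundaries so that the result is contractible. The $1$-cells join the components of $X_{<\wb}$ in the pattern of a tree. We obtain a connected complex $Y$ with free fundamental group, and the selected $1$-cycles give a basis of $H_1(Y;\ZZ)$.

For a free group of rank $r$, the map from its automorphism group to $GL_r(\ZZ)$ is onto. So this basis lifts to a free basis of the fundamental group, which we represent by edge loops. The chain of such a loop differs from the selected cycle by the boundary of a cellular $2$-chain of $Y$. We remove this difference by multiplying the loop with conjugates of attaching loops of $2$-cells of $Y$ and their inverses. This does not change its homotopy class. Attaching $2$-cells along the resulting loops gives a simply connected complex.

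Now let $q\ge3$, and suppose that the cells of dimension less than $q$ have been attached. The current complex is simply connected and has no reduced homology below dimension $q-1$. So its $(q-1)$-skeleton is $(q-2)$-connected. By the Hurewicz theorem, every cellular $(q-1)$-cycle is represented by a map from a sphere to this skeleton, and we attach the $q$-cells along such maps.

In the end $X_{\le\wb}$ is simply connected and acyclic, hence contractible. Thus $X$ supports a resolution of $J$. It is minimal, because the boundary chain of a cell with label $\wb$ lies in $X_{<\wb}$. In case (1) it is $P_\bullet$ by construction.
\end{proof}

\section{Regularity}

\begin{prop}\label{regular}
Let $J$ be a polarization of a stable ideal generated in one degree $d$. If the basis elements of $P_\bullet$ have pairwise distinct degrees, then $P_\bullet$ is supported by a regular CW complex.
\end{prop}

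\begin{proof}
Let $\wb\in J$ be squarefree of degree $d+q$. Then $K:=K^{\wb}(J)$ is pure of dimension $q-1$, and the link of a face $F$ is $K^{\wb/x_F}(J)$. By Proposition~\ref{key} and Lemma~\ref{free}, each link, including $K$, is contractible or homotopy equivalent to a sphere of its own dimension. Hence $K$ is Cohen-Macaulay, so its facets are connected through faces of codimension one. Also, each face of codimension one lies in at most two facets.

Suppose that $\wb=\deg e(F,\wm)$; this monomial is squarefree. The cycle $\iota\,e(F,\wm)$ has coefficient $1$ on one facet, hence $\pm1$ on all facets. Its restriction to every link is nonzero, so every link is a homotopy sphere. By induction on the dimension, every link is a closed topological manifold, and is therefore homeomorphic to a sphere by the topological Poincar\'e conjecture (Newman, Freedman, Perelman).

Thus the degrees of basis elements properly dividing $\wb$ are exactly the $\wb/x_G$ with $\emptyset\ne G\in K$. The order complex of this poset is the barycentric subdivision of the sphere $K$. By \cite{B84}, the poset of all the degrees is the face poset of a regular CW complex. By Remark~\ref{linear}, $\partial$ has the coefficient $\pm1$ on each cover relation. Such an incidence function is the cellular boundary for a suitable orientation of the cells.
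\end{proof}

This completes the proof of Theorem~\ref{intro1}. We turn to Theorem~\ref{intro2}.

A {\it $d$-labeling} of a finite set $\Omega$ assigns a label $\ell_i(A)\in\{0,1\}$ to each $d$-subset $A\subset\Omega$ and each $i\in A$. For readability we write $A+j$ and $A-j$ for adding and removing an element. For a $(d+1)$-subset $C$ and $\emptyset\ne D\subset C$, let $\Gamma(C,D)$ be the graph on $D$ in which $j$ and $j'$ are adjacent if
$$\ell_i(C-j)=\ell_i(C-j')\qquad\text{for all }i\in D\sm\{j,j'\}.$$
We call the labeling {\it linked} if $\Gamma(C,C)$ is connected for every $C$. In that case every $\Gamma(C,D)$ is connected. Indeed, two consecutive visits to $D$ of a simple path in $\Gamma(C,C)$ are adjacent in $\Gamma(C,D)$.

The following construction imitates the lexicographic extension of an oriented matroid (\cite[\S7.2]{OM}).

\begin{lem}\label{lex}
Let $\ell$ be a linked $d$-labeling of a totally ordered set $\Omega$ with $\#\Omega>d$. Let $B_0$ consist of the first $d-1$ elements, and let $v$ be a new element. For a $(d-1)$-subset $B\subset\Omega$ with $f=\min(\Omega\sm B)$, put $\eta(B):=1-\ell_f(B+f)$ if $B\ne B_0$, and $\eta(B_0):=0$. Then
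$$\ell_i(B+v):=\begin{cases}\eta(B)&\text{if $i=v$ or $i<f$,}\\ \ell_i(B+f)&\text{if $i\in B$ and $i>f$}\end{cases}$$
extends $\ell$ to a linked $d$-labeling of $\Omega+v$.
\end{lem}

\begin{proof}
Let $C=A+v$, where $A$ is a $d$-subset of $\Omega$, and let $f=\min(\Omega\sm A)$. The set $A':=\{j\in A\mid j<f,\ A-j\ne B_0\}$ is an initial segment of $A$. For $j\in A'$, the set $C-j$ has the label $1-\ell_j(A)$ at $v$ and at all $i<j$, and the label $\ell_i(A)$ at all $i>j$.

For $\eta\in\{0,1\}$, let $j_1<\dots<j_r$ be the elements $j\in A'$ with $\ell_j(A)=1-\eta$. Then $v,j_1,\dots,j_r$ is a path in $\Gamma(C,C)$. Let $t_\eta$ be its last vertex. The set $C-t_\eta$ has the label $\eta$ on $(A'+v)-t_\eta$, and the label $\ell_i(A)$ at each $i\in A\sm A'$. It remains to connect the elements of $A\sm A'$ to $t_0$ or $t_1$.

If $A=B_0+j$, then $A'=B_0$. All labels of $C-j$ are $0$, so $j$ is adjacent to $t_0$.

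Otherwise $A\sm A'=\{j\in A\mid j>f\}$. Put $C':=A+f$ and $D:=(A\sm A')+f$. For $j\in D-f$, the set $C-j$ has the label $\eta_j:=1-\ell_f(C'-j)$ on $A'+v$, and the label $\ell_i(C'-j)$ at each $i\in D\sm\{f,j\}$. So if $j,j'\in D-f$ are adjacent in $\Gamma(C',D)$, then $\eta_j=\eta_{j'}$ and they are adjacent in $\Gamma(C,C)$. If $j$ is adjacent to $f$ in $\Gamma(C',D)$, then it is adjacent to $t_{\eta_j}$ in $\Gamma(C,C)$. Since $\Gamma(C',D)$ is connected, we are done.
\end{proof}

\begin{lem}\label{power}
Let $\ell$ be a linked $d$-labeling of $\{1,\dots,n\}$, with $n>d\ge2$. Then $(x_1,\dots,x_n)^d$ has a polarization $J$ in which $\prod_{i\in A}x_i$ lifts to $\prod_{i\in A}x_{i,\ell_i(A)}$, and every nonsquarefree generator lifts to a multiple of some $x_{i,0}x_{i,1}$.
\end{lem}

\begin{proof}
Use Lemma~\ref{lex} to adjoin new elements $z_1,\dots,z_{d-1}$. For $\m=\prod x_i^{a_i}$ of degree $d$ with support $A$, put $\hat A:=A\cup\{z_1,\dots,z_{d-\#A}\}$ and
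$$\wm:=\prod_{a_i=1}x_{i,\ell_i(\hat A)}\ \prod_{a_i\ge2}x_{i,0}x_{i,1}\cdots x_{i,a_i-1}.$$
Let $J$ be generated by these monomials. We check the spanning tree condition of \cite{AFL}.

Let $u\in S$ be a monomial of degree $d+1$ which is not a power of a variable. Join $j,j'\in\supp u$ if the lcm of the lifts of $u/x_j$ and $u/x_{j'}$ has degree $d+1$. Let $D_1$ be the set of indices with exponent $1$ in $u$. Then $j$ and $j'$ are joined exactly when the two lifts have the same variable in each color of $D_1\sm\{j,j'\}$.

Put $t:=d+1-\#\supp u$ and $C:=\supp u\cup\{z_1,\dots,z_t\}$. The set $\hat A$ attached to $u/x_j$ is $C-j$ if $j\in D_1$, and is $C-z_t$ otherwise. So the elements outside $D_1$ are joined to each other. Since $\Gamma(C,D_1+z_t)$ is connected (use $\Gamma(C,C)$ if $t=0$), our graph on $\supp u$ is connected.

The first syzygies of $(x_1,\dots,x_n)^d$ are linear. So they are generated by the syzygies along the edges of these graphs, and each of those lifts to a syzygy of $J$. Hence $\operatorname{Tor}_1^{\wS}(\wS/J,S)=0$, and $\Theta$ is $\wS/J$-regular.
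\end{proof}

\begin{proof}[The proof of Theorem~\ref{intro2}]
{\it Step 1: a system of paths.} Let $\cG$ be the graph $K_{3,3}$ with each edge subdivided by a midpoint, and let $W$ be its set of $15$ vertices. It has girth $8$ and diameter $4$. It has $15$ cycles, nine of length $8$ and six of length $12$.

We choose a shortest path $[w,w']$ for each pair of vertices. There is a choice only at distance $4$. The perfect matchings $M_g$ of $K_{3,3}$ are indexed by the permutations $g$ of three letters. For a fixed $3$-cycle $\theta$, the six hexagons of $K_{3,3}$ are the unions $M_g\cup M_{g\theta}$. Two disjoint edges lie in a unique $M_g$, and we join their midpoints along the hexagon $M_g\cup M_{g\theta}$. The other choices are arbitrary.

Every subpath of a chosen path is a chosen path. Moreover, every cycle $\gamma$ has three vertices, its {\it corners}, which cut it into three chosen paths. For length $8$, use arcs of lengths $3,3,2$. For the hexagon $M_g\cup M_{g\theta}$, use the midpoints of $M_g$.

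\smallskip
{\it Step 2: the ideal.} Define a $13$-labeling of $W$ by putting $\ell_i(W\sm\{w,w'\})=1$ if and only if $i$ is an interior vertex of $[w,w']$. It is linked. Indeed, let $C=W-w$. The neighbors of $w$ in $\cG$ are pairwise adjacent in $\Gamma(C,C)$, and any other $w'$ is adjacent to its predecessor on $[w,w']$.

For each cycle $\gamma$ in turn, adjoin an element $v_\gamma$ by Lemma~\ref{lex}. Use an order in which the twelve noncorner vertices of $W$ come first, then the corners of $\gamma$, and then the elements adjoined earlier. We get a linked $13$-labeling of a set of $30$ elements. Let $J$ be the polarization of $(x_1,\dots,x_{30})^{13}$ given by Lemma~\ref{power}. Put
$$\wb:=\prod_{w\in W}x_{w,0},\qquad\wb_\gamma:=\wb\cdot x_{v_\gamma,0}.$$
The generators dividing $\wb_\gamma$ correspond to the $13$-subsets of $W+v_\gamma$ with all labels $0$. In particular $K^{\wb}(J)=\cG$. Let $Z$ be the cycle space of $\cG$ over $\kk$, which has dimension $4$.

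\smallskip
{\it Step 3: restricting the $2$-cycles of $K^{\wb_\gamma}(J)$ to the link $\cG$ of $v_\gamma$ gives exactly the line $\kk\gamma\subset Z$.} Use the order attached to $\gamma$. Call a pair $\{w,w'\}\subset W$ {\it low} if all interior vertices of $[w,w']$ are smaller than both $w$ and $w'$. By the formulas of Lemma~\ref{lex}, the facets of $K^{\wb_\gamma}(J)$ are:
\begin{itemize}
\item[(a)] the edges of $\cG$, joined with $v_\gamma$;
\item[(b)] the triples $\{w,w',f\}$, where $\{w,w'\}$ is a low pair which is not an edge and $f$ is the largest interior vertex of $[w,w']$;
\item[(c)] the triple of corners of $\gamma$.
\end{itemize}
So the image in question consists of the cycles of $\cG$ which are boundaries of combinations of triangles of types (b) and (c).

Consider the linear map which replaces each oriented pair $(w,w')$ by the path $[w,w']$. It fixes the chains of $\cG$, kills the boundaries of the triangles of type (b), and sends the boundary of (c) to $\pm\gamma$. Hence the image is contained in $\kk\gamma$.

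Conversely, in (b) the pairs $\{w,f\}$ and $\{f,w'\}$ are again low. By induction on the length, every low pair $(w,w')$ differs from $[w,w']$ by the boundary of a combination of triangles of type (b). Pairs of corners are low. Using (c), we see that $\gamma$ belongs to the image.

\smallskip
{\it Step 4: the contradiction.} Suppose that a regular CW complex $X$ supports a minimal free resolution of $J$. This resolution is isomorphic to $P_\bullet$. As it is linear, the isomorphism preserves the $\kk$-span of the basis elements of each multidegree. So Remark~\ref{linear} applies to it.

Thus $X$ has four $2$-cells $\alpha_1,\dots,\alpha_4$ with label $\wb$, and we may regard them as a basis of $Z$. For each of the nine midpoints $w$, the link of $w$ in $\cG$ consists of two points. So $X$ has exactly one $1$-cell $\rho_w$ with label $\wb/x_{w,0}$. It is a face of $\alpha_r$ if and only if the support of $\alpha_r\in Z$ contains $w$.

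By Step 3, for each cycle $\gamma$ there is a $3$-cell $\tau$ with label $\wb_\gamma$ such that $\sum_r[\tau:\alpha_r]\alpha_r$ is a nonzero multiple of $\gamma$. Let $R(\gamma)\ne\emptyset$ be the set of those $r$ for which $\alpha_r$ is a face of $\tau$. In a regular CW complex, exactly two cells lie between $\tau$ and any of its faces of codimension two, and their contributions to the square of the boundary map cancel. Therefore:
\begin{itemize}
\item[$(*)$] each $\rho_w$ is a face of at most two of the cells $\alpha_r$ with $r\in R(\gamma)$, and of exactly one of them if and only if $w$ lies on $\gamma$.
\end{itemize}

In particular $R(\gamma)$ determines $\gamma$. There are $15$ cycles and $15$ nonempty subsets of $\{1,2,3,4\}$, so $R(\gamma)=\{1,2,3,4\}$ for some $\gamma$. By $(*)$, each of the nine midpoints then lies in the supports of at most two of the five elements $\alpha_1,\dots,\alpha_4,\gamma$ of $Z$. But the support of a nonzero element of $Z$ contains at least four midpoints. This gives $20\le18$, a contradiction.
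\end{proof}

The last count is the one in Mac Lane's proof \cite{Mac} that the cycle space of $K_{3,3}$ has no basis using each edge at most twice.

\section{Final Remarks}

By Proposition~\ref{bpol} and \cite{OY2}, $P_\bullet$ is supported by a regular CW complex when $J=\bpol(I)$, whatever the degrees of the generators are. Our Proposition~\ref{regular} does not recover this when the generators have different degrees. We also made no attempt to minimize the numbers in Theorem~\ref{intro2}.

\begin{ques}
Does Proposition~\ref{regular} remain true for stable ideals generated in several degrees? What is the least $n$ for which some polarization of a Borel fixed ideal of $\kk[x_1,\dots,x_n]$ has no minimal resolution supported by a regular CW complex?
\end{ques}

\end{document}
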